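\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\fr}{frontier}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\core}{core}

\title{A Pigeonhole Proof that the Brownian Frontier\\
Has Dimension Greater Than 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bishop, Jones, Pemantle and Peres (1997) proved that the outer boundary of a
planar Brownian path has Hausdorff dimension at least $1+\eps$,
simultaneously at all times and in every open set that it meets. We give a
short, self-contained proof. An efficient cover of the outer boundary would
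yield a polygon of very small weight. Cutting this polygon repeatedly, and
keeping the lightest piece each time, leads to a point near which the
boundary is flat at more than half of the scales. A union bound rules out
such points.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a compact set $K$ in the plane, write $\fr(K)$ for the boundary of the
unbounded component of $K^c$. When $K$ is the range $B[0,t]$ of a planar
Brownian motion, this is the \emph{Brownian frontier}. Bishop, Jones,
Pemantle and Peres (1997) showed that its Hausdorff dimension exceeds~1,
using Jones's Traveling Salesman Theorem, a fractal tiling and percolation on
a tree of tiles. Lawler (1996) expressed the dimension through a
disconnection exponent, and Lawler, Schramm and Werner (2001) used SLE to
show that it equals $4/3$. Our aim is an elementary proof of the first of
these results, in its uniform form.

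\begin{thm}[Bishop, Jones, Pemantle and Peres]\label{th:main}
There is a constant $\eps>0$ such that planar Brownian motion almost surely
satisfies
\[
\dim\big(\fr(B[0,t])\cap V\big)\ \ge\ 1+\eps
\]
for all $t>0$ and all open sets $V$ that meet $\fr(B[0,t])$. The same is true
with the frontier replaced by the boundary of any component of $B[0,t]^c$.
\end{thm}

As in the original proof, the source of roughness is that a Brownian path
which reaches a small region has a fair chance of closing a loop around it.
We isolate what is needed from this observation.

\medskip\noindent\textbf{Definitions:}
Discs are open unless stated otherwise. The \textbf{blow-up} $A\odot D$ of a
disc $D$ is the concentric disc with $A$ times the radius. A
\textbf{continuum} is a compact connected set with more than one point, and
$\HH^s$ is $s$-dimensional Hausdorff measure. Suppose that $A$ is fixed and
that certain discs have been declared \textbf{sealed}. A set is
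\textbf{admissible} if it does not meet two sealed discs whose blow-ups are
disjoint.

\begin{thm}\label{th:general}
Let $A\ge1$ be an integer and let $0\le q<1$. Suppose that discs are sealed
at random, in such a way that
\begin{equation}\label{eq:hyp}
\Prob(\text{none of } D_1,\dots,D_N \text{ is sealed})\ \le\ q^N
\end{equation}
whenever the blow-ups $A\odot D_i$ are pairwise disjoint and have diameters
less than~1. Then there is an $\eps=\eps(A,q)>0$ such that, almost surely,
$\HH^{1+\eps}(F\cap V)>0$ for every admissible continuum $F$ and every open
set $V$ that meets $F$.
\end{thm}

\noindent\textsc{Remarks:}
\textbf{1.} The closest earlier work is that of Aizenman and Burchard (1999).
They proved a criterion of this kind for random curves, and noted that the
Brownian frontier satisfies its hypothesis. Basdevant, Blanc, Curien and
Singh (2023) adapted their proof to connected random closed sets.
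Theorem~\ref{th:general} is a variant of these criteria. We take from
Aizenman and Burchard the observation that a path which breaks into few
pieces is nearly straight, the use of a union bound to confine straightness
to half of the scales, and the form of the exponent in (\ref{eq:eps}).

\noindent\textbf{2.} The main simplification is in the passage from there to
Hausdorff dimension. Both of those papers use the energy method, which
requires building a hierarchy of well-separated subpaths, putting a measure
on it, and estimating the energy of that measure. We start instead from a
cover, turn it into a finite polygon, and follow a single nested sequence of
parameter intervals. Weights add over parameter intervals however their
images overlap in the plane, so no separation has to be arranged and there is
no energy to estimate. Lower bounds for sums of powers of step lengths along
chains, which is what we prove, appear in Tyson and Wu (2005) for spaces that
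are non-convex at \emph{every} location and scale.

\noindent\textbf{3.} Whether a disc is sealed will be defined from the
unstopped Brownian path. One null set therefore serves for all $t$, and the
uniformity in Theorem~\ref{th:main} needs no separate argument.

\medskip
Section~\ref{sec:rows} defines flatness and proves the one geometric estimate
that we use. Section~\ref{sec:descent} contains the pigeonhole argument; like
Section~\ref{sec:rows}, it is deterministic. The union bound in
Section~\ref{sec:count} completes the proof of Theorem~\ref{th:general}, and
Section~\ref{sec:brown} deduces Theorem~\ref{th:main}. In
Section~\ref{sec:remarks} we also recover the theorem of Bishop, Jones,
Pemantle and Peres on general random sets.

\section{Rows of discs and straight pieces}\label{sec:rows}

\noindent\textbf{Notation:}
We identify the plane with $\mathbb C$. Let $m\ge2$ be an integer, to be
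chosen in Section~\ref{sec:count} in terms of $A$ and $q$, and put
\[
M=24Am,\qquad L=M^2,\qquad r_k=L^{-k}\quad(k\ge0).
\]
Define $s=1+\eps>1$ by
\begin{equation}\label{eq:eps}
L^{s}=\sqrt{L(L+1)}.
\end{equation}

For a point $z$, a scale $k\ge0$ and an $M$th root of unity $\omega$, the
\textbf{row} $R(z,k,\omega)$ consists of the $m$ discs of radius $6r_k/M$
centered at
\[
z+\frac{j\,r_k}{2m}\,\omega,\qquad j=1,\dots,m.
\]
A set is \textbf{flat at $(z,k)$} if, for some $\omega$, it meets every disc
of $R(z,k,\omega)$.

Let $\Gamma$ be a continuous path. A parameter interval $I=[a,b]$ is a
\textbf{$k$-piece} if $|\Gamma(u)-\Gamma(a)|\le r_k$ for all $u\in I$, with
equality at $u=b$. We call $\Gamma(a)$ its \textbf{starting point}. To
subdivide $I$, put $a_0=a$, and let $a_{j+1}$ be the first time in $[a_j,b]$
at which $\Gamma$ is at distance $r_{k+1}$ from $\Gamma(a_j)$, as long as
there is such a time. By uniform continuity this stops at some $a_N$. The
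intervals $[a_{j-1},a_j]$, $1\le j\le N$, are $(k+1)$-pieces, called the
\textbf{children} of $I$. Since $|\Gamma(b)-\Gamma(a_N)|<r_{k+1}$, the
triangle inequality gives $r_k<(N+1)r_{k+1}$. Hence \emph{every piece has at
least $L$ children}. A piece with exactly $L$ children is called
\textbf{straight}.

\begin{lem}\label{lem:straight}
Let $I$ be a straight $k$-piece, and let $F$ be a set such that
$\dist(\Gamma(u),F)\le r_{k+1}$ for all $u\in I$. If $z$ is within $2r_{k+1}$
of the starting point of a child of $I$, then $F$ is flat at $(z,k)$.
\end{lem}

\begin{proof}
Choose coordinates in which $r_{k+1}=1$, $\Gamma(a)=0$ and $\Gamma(b)=L$. For
$0\le j\le L$, the point $x_j=\Gamma(a_j)$ satisfies $|x_j|\le j$ and
$|L-x_j|\le L-j+1$. The second inequality gives
$\operatorname{Re}x_j\ge j-1$, so
\[
|x_j-j|^2=|x_j|^2-2j\operatorname{Re}x_j+j^2\ \le\ 2j\ \le\ 2M^2 .
\]
Since $\sqrt2M+2\le 2M$, it follows that every point of the segment $[0,L]$
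is within $2M$ of $F$, and that $z$ is within $2M$ of some point $w\in[0,L]$.

Choose $\theta=\pm1$ so that $w+\rho\theta\in[0,L]$ for $0\le\rho\le L/2$.
The $M$ possible directions of a row are equally spaced, so one of them
satisfies $|\omega-\theta|\le\pi/M$. For $0\le\rho\le L/2$ we obtain
\[
\dist(z+\rho\omega,F)\ \le\ |z-w|+\rho\,|\omega-\theta|+\dist(w+\rho\theta,F)
\ \le\ 2M+\frac{\pi M}{2}+2M\ <\ 6M .
\]
In our coordinates the discs of the row in direction $\omega$ have radius
$6M$ and centers of the form $z+\rho\omega$ with $0\le\rho\le L/2$. So $F$
meets all of them.
\end{proof}

\section{Following the lightest piece}\label{sec:descent}

Let $\Lambda_n$ be the set of points $z$ of the grid $r_n\mathbb Z^2$ with
$|z|\le n$.

\begin{pr}\label{pr:descent}
Let $F$ be a continuum. Suppose that for all sufficiently large $n$,
\begin{equation}\label{eq:sparse}
\#\{\,0\le k<n : F \text{ is flat at } (z,k)\,\}\ \le\ n/2
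\qquad\text{for every } z\in\Lambda_n .
\end{equation}
Then $\HH^{s}(F\cap V)>0$ for every open set $V$ that meets $F$.
\end{pr}

\begin{proof}
Fix $x\in F\cap V$. Take an integer $\ell\ge|x|+2$ so large that
(\ref{eq:sparse}) holds for all $n\ge\ell$, and that the closed disc $\Delta$
of radius $r_\ell$ about $x$ lies in $V$ and does not contain $F$. Assume
that $\HH^s(F\cap V)=0$. Then $F\cap\Delta$ is covered by open sets $U_i$
with
\[
\sum_i(\diam U_i)^s\ \le\ \delta:=L^{-s}(L+1)^{-\ell}.
\]

\medskip\noindent\textbf{Step 1: From the cover to a polygon.}
A \emph{chain} is a sequence $x=v_0,v_1,\dots,v_p$ of points of $F$ in which
each consecutive pair lies in a common $U_i$. Let $X$ be the set of last
points of chains. If $U_i$ meets $X$, then $F\cap U_i\subset X$. If $X$ were
contained in $\Delta$, every point of $\overline X$ would lie in some $U_i$,
and this $U_i$ would meet $X$. Then $X$ would be open and closed in $F$,
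giving $F=X\subset\Delta$, which is false.

So some chain ends outside $\Delta$. Take one with $p$ minimal. Its points
are distinct, and no $U_i$ contains two of its consecutive pairs, since
otherwise it could be shortened. Therefore
$\sum_j|v_j-v_{j-1}|^s\le\delta$.

Let $\Gamma$ be the polygonal path with vertices $v_0,\dots,v_p$,
parametrized by arc length, and let $e(u)$ be the length of the edge being
traversed at time $u$. Define the \emph{weight} of a parameter interval $I$
by
\[
W(I)=\int_I e(u)^{\eps}\,du .
\]
The weight of the whole path is $\sum_j|v_j-v_{j-1}|^s\le\delta$. A $k$-piece
$I$ has length at least $r_k$, and this has two consequences.
\begin{itemize}
\item[(a)] $W(I)\ge c\,r_k$, where $c=\min_j|v_j-v_{j-1}|^\eps>0$.
\item[(b)] If $W(I)\le r_{k+1}^{\,s}$, then $\dist(\Gamma(u),F)\le r_{k+1}$
for all $u\in I$.
\end{itemize}
To see (b), take an interval $J\subset I$ of length $r_{k+1}$ containing $u$.
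If $\dist(\Gamma(u),F)>r_{k+1}$, then $\Gamma(J)$ contains no vertex. So
during $J$ the path stays on one edge, which is longer than $r_{k+1}$, and
$W(J)>r_{k+1}^{\,s}$.

\medskip\noindent\textbf{Step 2: The descent.}
Let $I_\ell$ be the $\ell$-piece that runs from time 0 until $\Gamma$ first
hits $\partial\Delta$. For $k\ge\ell$, let $I_{k+1}$ be a child of $I_k$ of
least weight. By the pigeonhole principle, $W(I_{k+1})\le W(I_k)/L$ if $I_k$
is straight, and $W(I_{k+1})\le W(I_k)/(L+1)$ otherwise. So if $h_n$ of the
pieces $I_\ell,\dots,I_{n-1}$ are straight, then
\begin{equation}\label{eq:product}
W(I_n)\ \le\ \delta\,L^{-h_n}(L+1)^{-(n-\ell-h_n)}
\ =\ L^{-s}\,L^{-h_n}(L+1)^{-(n-h_n)} .
\end{equation}
We prove by induction that
\begin{equation}\label{eq:light}
W(I_n)\le r_{n+1}^{\,s}\qquad\text{for all } n\ge\ell .
\end{equation}
Fix $n\ge\ell$, and suppose that $W(I_k)\le r_{k+1}^{\,s}$ for $\ell\le k<n$.
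Pick a point $y\in\Gamma(I_n)$ and a point $z\in r_n\mathbb Z^2$ with
$|z-y|\le r_n$. Since $y\in\Delta$, we have $|z|\le|x|+2\le n$, so
$z\in\Lambda_n$. For $\ell\le k<n$ the point $y$ lies in $\Gamma(I_{k+1})$,
so $z$ is within $2r_{k+1}$ of the starting point of $I_{k+1}$. By (b) and
Lemma~\ref{lem:straight}, $F$ is flat at $(z,k)$ for each such $k$ for which
$I_k$ is straight. Thus (\ref{eq:sparse}) gives $h_n\le n/2$, and then
(\ref{eq:product}) and (\ref{eq:eps}) give
\[
W(I_n)\ \le\ L^{-s}\big(L(L+1)\big)^{-n/2}\ =\ r_{n+1}^{\,s}.
\]
This proves (\ref{eq:light}). Together with (a), it implies
$c\,r_n\le r_n^{1+\eps}$ for all $n\ge\ell$, which is impossible because
$r_n\to0$.
\end{proof}

\section{Counting flat scales: Proof of Theorem~\ref{th:general}}
\label{sec:count}

The blow-up of the $j$th disc of $R(z,k,\omega)$ has radius
$6Ar_k/M=r_k/(4m)$. It therefore has diameter less than 1 and lies in the
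annulus
\[
\Big\{\,w:\ \frac{2j-1}{4m}\,r_k<|w-z|<\frac{2j+1}{4m}\,r_k\Big\}
\ \subset\ \{\,w:\ r_{k+1}<|w-z|<r_k\}.
\]
For fixed $z$, the annuli belonging to different pairs $(k,j)$ are disjoint.
So if we select at most one row from $z$ at each scale, all the discs involved
have disjoint blow-ups.

Call a row \textbf{weak} if at most one of its discs is sealed. If an
admissible set is flat at $(z,k)$, then some row $R(z,k,\omega)$ is weak. Let
$E_n$ be the event that some $z\in\Lambda_n$ has a weak row at more than
$n/2$ of the scales $0\le k<n$. Outside $E_n$, every admissible set satisfies
(\ref{eq:sparse}).

A witness to $E_n$ consists of the point $z$ and, at each scale $k<n$, either
nothing or a row with one disc discarded. There are at most $9n^2L^{2n}$
choices for $z$ and at most $(1+mM)^n$ choices for the rest. A witness names
at least $(m-1)n/2$ discs with disjoint blow-ups, none of which may be
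sealed. By (\ref{eq:hyp}),
\[
\Prob(E_n)\ \le\ 9n^2\Big[M^4\,(1+mM)\,q^{(m-1)/2}\Big]^n .
\]
Since $M=24Am$, we can fix $m=m(A,q)$ so large that the quantity in brackets
is less than~1. This also fixes $\eps$. By the Borel--Cantelli lemma, almost
surely only finitely many of the events $E_n$ occur, and then
Proposition~\ref{pr:descent} applies to every admissible continuum. \qed

\section{Brownian loops: Proof of Theorem~\ref{th:main}}\label{sec:brown}

Take $A=2$. For a disc $D$, let $\sigma_D$ be the first time that $B$ hits
the circle $\partial D$, and let $\tau_D$ be the first time after $\sigma_D$
that it hits $\partial(2\odot D)$. For each $D$ both times are almost surely
finite, by neighborhood recurrence. Declare $D$ \textbf{sealed} if they are
finite and $D$ is disjoint from the unbounded component of
$B[\sigma_D,\tau_D]^c$.

\begin{lem}\label{lem:indep}
Hypothesis (\ref{eq:hyp}) holds for an absolute constant $q<1$.
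\end{lem}

\begin{proof}
Let $1-q$ be the probability that a Brownian motion started on $\partial D$
seals $D$. By translation, rotation and scale invariance, it depends neither
on $D$ nor on the starting point. It is positive: with positive probability,
before leaving $2\odot D$, the path enters the annulus
$(2\odot D)\setminus\overline D$, goes once around it and crosses itself.

Let $D_1,\dots,D_N$ have disjoint blow-ups. During
$[\sigma_{D_i},\tau_{D_i})$ the path is in $2\odot D_i$, so these time
intervals are disjoint. Let $S_1<\dots<S_N$ be the times $\sigma_{D_i}$ in
increasing order; they are stopping times. The path up to time $S_j$
determines which disc is reached at $S_j$, and whether each of the $j-1$
earlier discs is sealed. By the strong Markov property, the conditional
probability, given this path, that the disc reached at $S_j$ is not sealed
equals $q$. Multiplying over $j$ gives (\ref{eq:hyp}), with equality.
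\end{proof}

We use one classical topological fact, the unicoherence of the plane: if the
plane is the union of two closed connected sets, then their intersection is
connected (see Kuratowski (1968), \S57).

\begin{lem}\label{lem:admissible}
If $K=B[0,t]$ is not a single point and $\Omega$ is a component of $K^c$,
then $\partial\Omega$ is an admissible continuum.
\end{lem}

\begin{proof}
The set $\Omega^c$ is the union of $K$ and the closures of the other
components of $K^c$, each of which meets $K$. So $\Omega^c$ is connected, and
by unicoherence $\partial\Omega=\overline\Omega\cap\Omega^c$ is a compact
connected subset of $K$. If $\partial\Omega\subset\{w\}$ for some point $w$,
then $\Omega$ contains the connected set $\mathbb C\setminus\{w\}$, forcing
$K=\{w\}$. Thus $\partial\Omega$ is a continuum.

Suppose that $\partial\Omega$ meets two sealed discs $D$ and $D'$ with
disjoint blow-ups. One of these blow-ups, say $2\odot D$, does not contain
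$B(t)$. The path has visited $D$ by time $t$, so $\tau_D\le t$. Hence
$\Omega$ lies in a single component of $B[\sigma_D,\tau_D]^c$. This component
is bounded, because $\Omega$ meets the sealed disc $D$. Since
$B[\sigma_D,\tau_D]$ lies in the closure of $2\odot D$, so does
$\overline\Omega$. But then $\partial\Omega$ misses $D'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Almost surely $B[0,t]$ has more than one point for every $t>0$. By
Lemma~\ref{lem:admissible}, the boundary of every component of $B[0,t]^c$ is
then an admissible continuum, for every $t>0$. By Lemma~\ref{lem:indep},
Theorem~\ref{th:general} applies to all these boundaries at once. Finally, a
set of positive $\HH^{1+\eps}$ measure has dimension at least $1+\eps$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Bishop, Jones, Pemantle and Peres obtained Theorem~\ref{th:main} from a
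result on general random sets (their Theorem~1.2). That result also follows
from Theorem~\ref{th:general}, and their fractal tile, the Gosper Island, can
be replaced by any compact set with interior.

Fix $\eta>0$. For a compact set $G$, let $\core(G)$ be the open set of points
whose distance from $G^c$ exceeds $\eta\diam G$. Given a random continuum
$K$, let $H_G$ be the event that $\core(G)$ is disjoint from $K$ or is
disjoint from the unbounded component of $(K\cap G)^c$.

\begin{pr}
Let $G_0$ be a compact set of diameter 1 with nonempty core, and let
$c_0\in(0,1)$. Suppose that
$\Prob\big(H_G\mid\sigma(K\setminus G^\circ)\big)\ge c_0$ for all $G=z+rG_0$
with $z\in\mathbb C$ and $0<r<1$. Then there is an
$\eps=\eps(G_0,\eta,c_0)>0$ such that, almost surely,
$\dim(\fr(K)\cap V)\ge1+\eps$ for every open set $V$ that meets $\fr(K)$.
\end{pr}

\begin{proof}
Choose a disc $D_0\subset\core(G_0)$ and an integer $A$ with
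$G_0\subset A\odot D_0$. For a disc $D$, let $G(D)$ be the image of $G_0$
under the map $w\mapsto z+rw$, $r>0$, that takes $D_0$ to $D$. Seal $D$ if
$H_{G(D)}$ occurs.

A disc that meets $\fr(K)$ meets both $K$ and the unbounded component of
$K^c$, so it is not sealed. Thus $\fr(K)$ is admissible, and it is a
continuum by the first paragraph of the proof of Lemma~\ref{lem:admissible}.
If $D_1,\dots,D_N$ have disjoint blow-ups of diameter less than~1, then the
sets $G(D_i)$ are disjoint and have diameter less than~1. The events
$H_{G(D_i)}$ with $i<N$ are then determined by $K\setminus G(D_N)^\circ$, so
induction on $N$ gives (\ref{eq:hyp}) with $q=1-c_0$. Now apply
Theorem~\ref{th:general}.
\end{proof}

The value $\eps=\log(1+1/L)/(2\log L)$ produced by this method is very small,
and we have made no attempt to bring it near the true Brownian value $1/3$.

\end{document}
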